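\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ks}{\mathrm{ks}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
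\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{Multiplicative Hitchin fibres and flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D23 (primary); 14H70, 14M15 (secondary)}
\keywords{Multiplicative Hitchin fibration, global nilpotent cone, affine Grassmannian}

\begin{abstract}
The global nilpotent cone is Lagrangian, and the Hitchin fibration is therefore flat. We address the corresponding problem for the multiplicative Hitchin fibration of Hurtubise--Markman and Frenkel--Ng\^o. For general reductive groups, the dimensions of its fibres have been understood over the generically regular semisimple locus. We obtain a sharp bound for all fibres.

More precisely, let $G$ be a connected reductive group and $C$ a smooth projective curve of genus $g$. Consider the part of a fibre on which the Higgs field has singularities of types $\mu_x$ and a generic centralizer of dimension $d$. We prove that its dimension is at most $\sum_x\langle\rho,\mu_x\rangle+(g-1)d$. If $G$ has simply-connected derived group and the singularity data are non-special, it follows that the fibration is flat on the entire moduli stack for $g\leq 1$, and on the generically regular locus for all $g$. We show that flatness on the entire stack can fail in every genus $g\geq 2$, for every simple group of rank at least two. We also prove that all fibres are isotropic. The positive results hold in characteristic zero, for semisimple groups in very good characteristic, and for $\GL_n$ in every characteristic.
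\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
Let $C$ be a smooth, connected, projective curve of genus $g$ over an algebraically closed field $k$, and let $G$ be a connected reductive group of rank $r$. Suppose for a moment that $k=\mathbb{C}$ and $g\geq 2$. A theorem of Laumon \cite{Laumon}, Faltings \cite{Faltings93}, Beilinson--Drinfeld \cite{BD}, and Ginzburg \cite{Ginzburg} asserts that the zero fibre of the Hitchin fibration \cite{Hitchin} is Lagrangian. Dilation of Higgs fields contracts the Hitchin base to the origin, so that this one fibre controls the dimensions of all others. In this way one finds that the Hitchin fibration is flat on the whole stack of Higgs bundles.

The Hitchin fibration has a group-valued counterpart. Fix a finite formal sum $\lambda=\sum_x\lambda_x\cdot x$, where $x\in C$ and each $\lambda_x$ is a dominant coweight of $G$. A \textit{multiplicative Higgs bundle} is a pair $(E,\phi)$ of a $G$-bundle $E$ on $C$ and a rational automorphism $\phi$ of $E$. Those pairs whose singularities are bounded by $\lambda$ form an algebraic stack $\M_{\leq\lambda}$. Applying the adjoint quotient $\chi:G\too\mathfrak{c}\coloneqq\operatorname{Spec}k[G]^G$ to $\phi$ defines the \textit{multiplicative Hitchin fibration}. Its fibres are the stacks
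\[
\M_{\leq\lambda}(a)\coloneqq\{(E,\phi)\in\M_{\leq\lambda}:\chi(\phi)=a\},\qquad a\in\mathfrak{c}(k(C)).
\]
Hurtubise and Markman \cite{HM} introduce this fibration for $g=1$, as an integrable system of Sklyanin type. A framed version for $g=0$ is studied by Elliott and Pestun \cite{EP}. Frenkel and Ng\^o \cite{FN} consider it in every genus, as a geometric form of the orbital side of the trace formula.

One is led to the following problem: how large are the fibres $\M_{\leq\lambda}(a)$, and is the fibration flat? If $a$ is generically regular semisimple, then the fibre is described in terms of Kottwitz--Viehmann varieties. The dimensions of these varieties are computed by Bouthier and Chi \cite{Bouthier15,BC,Chi}, and the resulting global theory is developed in \cite{Bouthier17,Wang}. This description does not apply to the remaining fibres, among which is the global unipotent cone. Nor can one dilate a group-valued Higgs field. For $\GL_n$, there are related dimension estimates for sheaves on non-reduced curves in surfaces \cite{Yuan}. To our knowledge, the problem has remained open for general $G$ outside the generically regular semisimple locus.

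\subsection{Main results}
We assume throughout that $G$ has a representation whose trace form on $\g\coloneqq\mathrm{Lie}(G)$ is non-degenerate. This is no restriction in characteristic zero; see Subsection \ref{Subsection: Conventions}. Write $\rho$ for the half-sum of the positive roots, and set
\[
|\lambda|\coloneqq\sum_x\langle\rho,\lambda_x\rangle.
\]
Each point $(E,\phi)$ of $\M_{\leq\lambda}$ has an exact \textit{singularity type} $\mu\leq\lambda$. It also has a \textit{centralizer dimension} $d\geq r$, defined to be the dimension of $\ker(1-\Ad_\phi)$ at the generic point of $C$. We call $(E,\phi)$ \textit{generically regular} if $d=r$. This does not require $\phi$ to be semisimple. Our first result applies to all fibres in all genera.

\begin{mtheorem}\label{Main: Dimension}
Suppose that $a\in\mathfrak{c}(k(C))$, and let $\Y\subseteq\M_{\leq\lambda}(a)$ be an irreducible, locally closed substack. If the generic point of $\Y$ has singularity type $\mu$ and centralizer dimension $d$, then
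\[
\dim\Y\leq|\mu|+(g-1)d.
\]
\end{mtheorem}

Now assume that the derived group of $G$ is simply-connected. The multiplicative Hitchin fibration is then a morphism $\hh:\M_{\leq\lambda}\too\mathcal{A}_\lambda$ to a smooth variety, built from spaces of sections of line bundles on $C$. We call $\lambda$ \textit{non-special} if these line bundles have no first cohomology; see Definition \ref{Definition: Non-special}. This is automatic if $g=0$. If $g=1$, it holds as soon as $\lambda$ is non-central in each simple factor of $G$.

\begin{mtheorem}\label{Main: Flat}
Suppose that $G$ has simply-connected derived group and that $\lambda$ is non-special. Let $\M^{\circ}$ be the entire stack $\M_{\leq\lambda}$ if $g\leq 1$, and its generically regular locus if $g\geq 2$. Then $\M^{\circ}$ is Cohen--Macaulay, and $\hh:\M^{\circ}\too\mathcal{A}_\lambda$ is flat of pure relative dimension $|\lambda|+(g-1)r$.
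\end{mtheorem}

The next result shows that the bound in Main Theorem \ref{Main: Dimension} is attained away from the regular locus. It also shows that the distinction between $g\leq 1$ and $g\geq 2$ cannot be removed.

\begin{mtheorem}\label{Main: Sharp}
Let $G$ be a simple, simply-connected group over $\mathbb{C}$ of rank $r\geq 2$, with highest root $\gamma$. Let $D$ be an effective divisor of even degree on $C$, and set $\lambda=\gamma^\vee\cdot D$. The global unipotent cone $\M_{\leq\lambda}(\chi(1))$ contains a substack with $\mu=\lambda$ and $d>r$ for which equality holds in Main Theorem \ref{Main: Dimension}. If $g\geq 2$, then $\hh:\M_{\leq\lambda}\too\mathcal{A}_\lambda$ is not flat.
\end{mtheorem}

We do not determine the precise set of $\lambda$ for which $\hh$ is flat on the entire stack when $g\geq 2$.

\subsection{Symplectic counterparts of main results}
The tangent spaces to the stack of pairs with a fixed singularity type carry a cup product $\omega$ with values in $H^1(C,\OO_C)$. If $g=1$, then $\omega$ is the Serre duality pairing that underlies the symplectic structure in \cite{HM}. The following is a multiplicative version of the statement that the global nilpotent cone is Lagrangian.

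\begin{mtheorem}\label{Main: Isotropic}
Let $\Y$ be as in Main Theorem \ref{Main: Dimension}, with its reduced structure. The generic tangent space of $\Y$ is isotropic for $\omega$. If $g=1$ and the hypotheses of Main Theorem \ref{Main: Flat} hold, then this tangent space is Lagrangian whenever $\Y$ is an irreducible component of a fibre.
\end{mtheorem}

In genus zero, we deduce that the transfer matrices on an affine Grassmannian slice define a flat morphism for every regular twist; see Corollary \ref{Corollary: Slices}.

\subsection{Method of proof}
Multiplicative Higgs bundles have two-term deformation complexes. We show that the torsion in the cokernel of such a complex carries a perfect linking form at each point of $C$, and that isospectral families give isotropic submodules. At most half of the torsion therefore contributes to the tangent space of a reduced fibre. The Riemann--Roch theorem converts this into Main Theorem \ref{Main: Dimension}.

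Several ingredients have precedents. Away from the singularities of $\phi$, isotropy comes from placing $\phi$ in a Borel subgroup. This is a local form of the Springer-theoretic argument in \cite{Faltings93,Ginzburg}. At the singularities, we instead trivialize a group cocycle. The skew-symmetrization of this cocycle is the fusion term in quasi-Hamiltonian geometry \cite{AMM}, and our trivializing cochain is closely related to the residue formula for the symplectic form in \cite{EP}. The passage from $G$ to $\GL_n$ uses Richardson's device of an invariant complement \cite{Richardson}. We do not use the dimension formula for Kottwitz--Viehmann varieties.

\subsection{Organization}
Section \ref{Section: Higgs} contains our conventions and the deformation theory of multiplicative Higgs bundles. In Section \ref{Section: Local}, we construct the linking form and prove the local isotropy result. This is globalized in Section \ref{Section: Dimensions}, where we prove Main Theorem \ref{Main: Dimension}. Section \ref{Section: Flatness} is devoted to Main Theorems \ref{Main: Flat} and \ref{Main: Sharp}. Main Theorem \ref{Main: Isotropic} and the application to slices appear in Section \ref{Section: Symplectic}.

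\section{Multiplicative Higgs bundles}\label{Section: Higgs}
This section reduces the dimension of a substack of $\M_{\leq\lambda}$ to linear algebra. We fix notation in Subsection \ref{Subsection: Conventions}, and define the moduli stack in Subsection \ref{Subsection: Stack}. Subsection \ref{Subsection: Complex} describes its deformation complex. In Subsection \ref{Subsection: KS}, we express dimensions in terms of Kodaira--Spencer classes.

\subsection{Standing conventions}\label{Subsection: Conventions}
Set $K\coloneqq k(C)$. Choose a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, and let $w_0$ be the longest element of the Weyl group. We fix a representation $G\too\GL_n$ for which the trace form
\[
\langle X,Y\rangle\coloneqq\tr(XY)
\]
is non-degenerate on $\g$. It follows that $\g$ embeds into $\gl_n$, and that
\begin{equation}\label{Equation: Complement}
\gl_n=\g\oplus\g^{\perp}
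\end{equation}
as $G$-modules. The representation need not be faithful on $G$. It exists for all $G$ in characteristic zero, for $G=\GL_n$ in every characteristic, and for semisimple $G$ in very good characteristic \cite[I.5.3]{SS}.

Given a field extension $F$ of $k$, we write $C_F$ for the base change of $C$. Degrees and cohomology dimensions on $C_F$ are computed over $F$. Dimensions of stacks are taken in the usual sense, so that $\dim[X/H]=\dim X-\dim H$.

\subsection{The stack $\M_{\leq\lambda}$}\label{Subsection: Stack}
Let $S\subseteq C$ be the support of $\lambda$. Given $x\in S$ and a local parameter $z$ at $x$, write $\Gr_{\lambda_x}$ for the $G(k[[z]])$-orbit of $z^{\lambda_x}$ in the affine Grassmannian. This orbit has dimension $2\langle\rho,\lambda_x\rangle$. Let $\Gr_{\leq\lambda_x}$ be its reduced closure.

Consider the Hecke stack $\mathcal{H}_{\leq\lambda}$ of triples $(E',E,\phi)$, where $E'$ and $E$ are $G$-bundles on $C$ and $\phi:E'\too E$ is an isomorphism over $C\setminus S$ with relative position in $\Gr_{\leq\lambda_x}$ at each $x\in S$. Smooth-locally over $\Bun_G$, it is the product of $\Bun_G$ with $\prod_{x\in S}\Gr_{\leq\lambda_x}$. We define
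\[
\M_{\leq\lambda}\coloneqq\mathcal{H}_{\leq\lambda}\times_{\Bun_G\times\Bun_G}\Bun_G,
\]
the pullback along the diagonal. This is an algebraic stack, locally of finite type over $k$. Write $\mu\leq\lambda$ if $\mu_x\leq\lambda_x$ in the dominance order for all $x$. Replacing $\Gr_{\leq\lambda_x}$ with $\Gr_{\mu_x}$ yields the locally closed substack $\M_\mu\subseteq\M_{\leq\lambda}$ of pairs of singularity type $\mu$. These finitely many substacks stratify $\M_{\leq\lambda}$. Note that $|\mu|\leq|\lambda|$, with equality only if $\mu=\lambda$.

\subsection{The deformation complex}\label{Subsection: Complex}
Let $y=(E,\phi)$ be a point of $\M_\mu$ with values in a field $F$. Write $\E$ for the adjoint bundle of $E$. The trace form identifies $\E$ with its dual, and $A\coloneqq\Ad_\phi$ is an orthogonal automorphism of its generic fibre. We may thus form the vector bundle $\E+A\E$. The quotient $(\E+A\E)/\E$ is the sum of the tangent spaces to the orbits $\Gr_{\mu_x}$, so that
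\begin{equation}\label{Equation: Degrees}
\deg\E=0\quad\text{and}\quad\deg(\E+A\E)=2|\mu|.
\end{equation}
Consider the complex
\[
\D\coloneqq\big[\,\E\xrightarrow{\;1-A\;}\E+A\E\,\big],
\]
placed in degrees $0$ and $1$.

A first-order deformation of $E$ is trivial over each affine open subset of $C_F$. Once a trivialization is chosen, a deformation of $\phi$ takes the form $(1+\epsilon v)\phi$ for a rational section $v$ of $\E$. It lies in $\M_\mu$ if and only if it is locally of the form $(1+\epsilon X)\phi(1-\epsilon X')$ for regular sections $X,X'$ of $\E$. This is the condition that $v$ be a section of $\E+A\E$. Changing the trivialization by $1+\epsilon X$ changes $v$ by $(1-A)X$. We conclude that $\HH^1(\D)$ is the tangent space of $\M_\mu$ at $y$, and that $\HH^0(\D)$ is the space of infinitesimal automorphisms of $y$.

Let $\Z$ and $\Q$ denote the kernel and cokernel of the differential in $\D$, respectively. Since $C_F$ is a curve, we have $\HH^0(\D)=H^0(\Z)$ and an exact sequence
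\begin{equation}\label{Equation: Hypercohomology}
0\too H^1(\Z)\too\HH^1(\D)\too H^0(\Q)\too 0.
\end{equation}

\subsection{Kodaira--Spencer classes}\label{Subsection: KS}
Each derivation $\partial\in\Der_k(F)$ determines a ring morphism $1+\epsilon\partial:F\too F[\epsilon]$. Pulling $y$ back along this morphism gives an $F$-linear map
\[
\ks:\Der_k(F)\too\HH^1(\D).
\]
It has the following local description. Let $x$ be a closed point of $C_F$, and let $O$ be the strict henselization of its local ring. The derivation $\partial$ extends uniquely to a derivation of $O$ that annihilates all functions pulled back from $C$. Trivialize $E$ over $O$, so that $\phi$ becomes a point of $G$ over the fraction field of $O$. The image of $\ks(\partial)$ in $\Q\otimes O$ is then the class of
\begin{equation}\label{Equation: KS}
v=(\partial\phi)\phi^{-1}.
\end{equation}
Observe that there are two kinds of closed points $x\in C_F$. If $x$ lies over a closed point of $C$, then $O$ has a uniformizer annihilated by $\partial$. Otherwise, $x$ lies over the generic point of $C$, and $\phi\in G(O)$.

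\begin{lemma}\label{Lemma: Dimension}
Let $\Y\subseteq\M_\mu$ be a reduced, irreducible, locally closed substack. There exist a field $F$ and an $F$-valued point $y$ over the generic point of $\Y$ such that $T_y\Y\subseteq\HH^1(\D)$ is the image of $\ks$, and
\[
\dim\Y=\dim T_y\Y-h^0(\Z).
\]
\end{lemma}

\begin{proof}
Choose a smooth morphism $Y\too\Y$ of some relative dimension $e$, where $Y$ is an integral affine variety. Let $F\coloneqq k(Y)$, and let $y$ be the resulting point of $\Y$. Since $k$ is perfect, the tangent space $\Der_k(F)$ of $Y$ at its generic point has dimension $\dim Y$. The inclusion $\Y\subseteq\M_\mu$ is an immersion. It is therefore injective on tangent spaces and bijective on infinitesimal automorphisms. Smoothness of $Y\too\Y$ now gives an exact sequence
\[
0\too H^0(\Z)\too F^{e}\too\Der_k(F)\overset{\ks}{\too}T_y\Y\too 0,
\]
in which $F^e$ is the tangent space to the fibre over $y$. It remains to note that $\dim\Y=\dim Y-e$.
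\end{proof}

\section{Linking forms over discrete valuation rings}\label{Section: Local}
We now establish the local results on which everything else depends. Subsection \ref{Subsection: Linking} attaches a perfect linking form to an orthogonal transformation and a self-dual lattice. In Subsection \ref{Subsection: Cocycle}, we trivialize a cocycle on $\GL_n$. These constructions are combined in Subsection \ref{Subsection: Isospectral}.

Throughout this section, $O$ is a discrete valuation ring with fraction field $L$. The symbol $\equiv$ denotes equality in $L/O$.

\subsection{The linking form}\label{Subsection: Linking}
Let $\Lambda$ be a finite free $O$-module with a perfect symmetric bilinear form $\langle\cdot,\cdot\rangle$, and let $A$ be an orthogonal automorphism of $\Lambda\otimes_OL$. One has
\begin{equation}\label{Equation: Adjoint}
\langle\xi,(1-A)Z\rangle=-\langle(1-A)\xi,AZ\rangle
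\end{equation}
for all $\xi,Z\in\Lambda\otimes_OL$. In particular, the image $N$ of $1-A$ satisfies $N^{\perp}=\ker(1-A)$. The torsion submodule of $(\Lambda+A\Lambda)/(1-A)\Lambda$ is
\[
\mathsf{T}\coloneqq\big((\Lambda+A\Lambda)\cap N\big)\big/(1-A)\Lambda.
\]
Given $v_1,v_2\in(\Lambda+A\Lambda)\cap N$, choose $\xi_i\in\Lambda\otimes_OL$ and $X_i,X_i'\in\Lambda$ satisfying
\[
v_i=(1-A)\xi_i=X_i-AX_i',\qquad i=1,2.
\]
We set
\begin{equation}\label{Equation: Linking}
\ell([v_1],[v_2])\coloneqq\langle\xi_1,X_2-X_2'\rangle\in L/O.
\end{equation}

\begin{proposition}\label{Proposition: Linking}
The following statements hold.
\begin{itemize}
\item[\textup{(i)}] Formula \eqref{Equation: Linking} defines a perfect $O$-bilinear form $\ell:\mathsf{T}\times\mathsf{T}\too L/O$.
\item[\textup{(ii)}] If $\ell$ vanishes identically on a submodule $\mathsf{S}\subseteq\mathsf{T}$, then $\operatorname{length}\mathsf{S}\leq\frac{1}{2}\operatorname{length}\mathsf{T}$.
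\end{itemize}
\end{proposition}

\begin{proof}
We begin by showing that $\ell$ is well-defined. Note that $X_2-X_2'=v_2-(1-A)X_2'$ belongs to $\Lambda\cap N$. The class $[v_1]$ determines $\xi_1$ up to $\Lambda+N^\perp$, and this ambiguity does not affect \eqref{Equation: Linking}. By linearity, it remains to show that \eqref{Equation: Linking} vanishes for every choice of $X_2$ and $X_2'$ when $v_2\in(1-A)\Lambda$. In this case, $X_2-X_2'=(1-A)Z$ for some $Z\in\Lambda$. It follows that $AZ\in\Lambda\cap A\Lambda$, so that $AZ$ pairs integrally with $\Lambda+A\Lambda$. Equation \eqref{Equation: Adjoint} then gives
\[
\langle\xi_1,X_2-X_2'\rangle=-\langle v_1,AZ\rangle\equiv 0.
\]

Now suppose that $\ell([v_1],\cdot)=0$. Taking $v_2=X_2\in\Lambda\cap N$ and $X_2'=0$, we find that $\xi_1$ pairs integrally with $\Lambda\cap N$. This submodule is a direct summand of the self-dual module $\Lambda$. We may therefore find $Z\in\Lambda$ with $\xi_1-Z\in N^\perp$. It follows that $v_1=(1-A)Z$, i.e. $[v_1]=0$. The map $\mathsf{T}\too\operatorname{Hom}_O(\mathsf{T},L/O)$ is thus an injection of modules with the same finite length. This proves (i).

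In the setting of (ii), this map embeds $\mathsf{S}$ into $\operatorname{Hom}_O(\mathsf{T}/\mathsf{S},L/O)$. A comparison of lengths completes the proof.
\end{proof}

\subsection{A cocycle on $\GL_n(L)$}\label{Subsection: Cocycle}
For the rest of this section, we take $\Lambda=\gl_n(O)$ with its trace form. We also fix derivations $\partial_1$ and $\partial_2$ of $O$, and extend them to $L$. An element of $L$, or a matrix over $L$, is called \textit{constant} if it is annihilated by both derivations. Given $a\in\GL_n(L)$, set
\[
\theta_i^{R}(a)\coloneqq(\partial_ia)a^{-1}\quad\text{and}\quad\theta_i^{L}(a)\coloneqq a^{-1}(\partial_ia).
\]
The identities $\theta^R_i(ab)=\theta^R_i(a)+\Ad_a\theta^R_i(b)$ and $\theta^L_i(ab)=\Ad_b^{-1}\theta^L_i(a)+\theta^L_i(b)$ imply that
\[
\kappa(a,b)\coloneqq\langle\theta_1^L(a),\theta_2^R(b)\rangle
\]
satisfies the cocycle condition
\begin{equation}\label{Equation: Cocycle}
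\kappa(a,b)+\kappa(ab,b')=\kappa(a,bb')+\kappa(b,b').
\end{equation}

Assume in this subsection that $O$ has a constant uniformizer $z$. Each $a\in\GL_n(L)$ can be written as $a=utu'$, where $u,u'\in\GL_n(O)$ and $t$ is a diagonal matrix of powers of $z$. Any such factorization gives
\begin{equation}\label{Equation: Cartan}
\theta_i^R(a)=\theta_i^R(u)+\Ad_a\theta_i^L(u')\in\Lambda+\Ad_a\Lambda.
\end{equation}
Choose $X\in\Lambda$ with $\theta_1^R(a)-X\in\Ad_a\Lambda$, and define
\[
\beta(a)\coloneqq\langle X,\theta_2^R(a)\rangle\in L/O.
\]
This is independent of $X$. Indeed, two choices differ by an element of $\Lambda\cap\Ad_a\Lambda$, and such an element pairs integrally with $\theta^R_2(a)$ by \eqref{Equation: Cartan}. Note that $\beta$ vanishes on $\GL_n(O)$ and on constant matrices.

\begin{lemma}\label{Lemma: Coboundary}
We have $\beta(ab)\equiv\beta(a)+\beta(b)+\kappa(a,b)$ for all $a,b\in\GL_n(L)$.
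\end{lemma}

\begin{proof}
Consider the set of those $b$ for which the identity holds for all $a$. By \eqref{Equation: Cocycle}, this set is closed under multiplication. As a monoid, $\GL_n(L)$ is generated by $\GL_n(O)$, the scalar matrix $z^{-1}$, and $\pi\coloneqq\operatorname{diag}(1,\ldots,1,z)$. It therefore suffices to treat these three cases. The case $b=z^{-1}$ is clear, as multiplication by a constant scalar changes neither $\theta_i^R(a)$ nor $\Ad_a$.

Suppose that $b\in\GL_n(O)$, and choose $X$ as in the definition of $\beta(a)$. We have $\Ad_{ab}\Lambda=\Ad_a\Lambda$, and this lattice contains $\Ad_a\theta^R_i(b)$. It follows that $X$ may also be used to compute $\beta(ab)$. Hence
\[
\beta(ab)-\beta(a)\equiv\langle X,\Ad_a\theta_2^R(b)\rangle\equiv\langle\theta_1^R(a),\Ad_a\theta_2^R(b)\rangle=\kappa(a,b),
\]
where the second step uses the fact that $\theta_1^R(a)-X\in\Ad_a\Lambda$. This is the desired identity, since $\beta(b)\equiv 0$.

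Suppose finally that $b=\pi$. We must show that $\beta(a\pi)\equiv\beta(a)$. Let $I\subseteq\GL_n(O)$ be the subgroup of matrices that are upper-triangular modulo $z$, and observe that $\pi^{-1}I\pi\subseteq\GL_n(O)$. The Iwahori--Bruhat decomposition allows us to choose the factorization $a=utu'$ with $u'\in I$. We then have the factorization
\[
a\pi=u(t\pi)(\pi^{-1}u'\pi).
\]
By \eqref{Equation: Cartan}, both $\beta(a)$ and $\beta(a\pi)$ may be computed with $X=\theta_1^R(u)$. We also have $\theta_2^R(a\pi)=\theta_2^R(a)$, and the result follows.
\end{proof}

\subsection{Derivatives of isospectral matrices}\label{Subsection: Isospectral}
We no longer assume that $O$ has a constant uniformizer.

\begin{proposition}\label{Proposition: Local isotropy}
Suppose that $\phi=qmq^{-1}$ for $q,m\in\GL_n(L)$, where $m$ is constant and upper-triangular. Assume that at least one of the following conditions holds:
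\begin{itemize}
\item[\textup{(a)}] $O$ has a constant uniformizer;
\item[\textup{(b)}] $\phi\in\GL_n(O)$.
\end{itemize}
Set $A\coloneqq\Ad_\phi$ and $v_i\coloneqq\theta^R_i(\phi)$. Then $v_1,v_2\in(\Lambda+A\Lambda)\cap N$ and $\ell([v_2],[v_1])=0$.
\end{proposition}

\begin{proof}
Since $m$ is constant, we have $v_i=(1-A)\xi_i$ for $\xi_i\coloneqq\theta_i^R(q)$. In particular, $v_i\in N$.

Assume (a). By \eqref{Equation: Cartan}, we may write $v_i=X_i-AX_i'$ with $X_i,X_i'\in\Lambda$. Apply Lemma \ref{Lemma: Coboundary} to both sides of $\phi q=qm$. As $\beta(m)$ and $\kappa(q,m)$ vanish, we obtain $\beta(\phi)+\kappa(\phi,q)\equiv 0$. On the other hand,
\begin{align*}
\beta(\phi)+\kappa(\phi,q)&\equiv\langle X_1,v_2\rangle+\langle A^{-1}v_1,\xi_2\rangle\\
&=\langle X_1,(1-A)\xi_2\rangle+\langle A^{-1}X_1-X_1',\xi_2\rangle\\
&=\langle X_1-X_1',\xi_2\rangle.
\end{align*}
The last expression is $\ell([v_2],[v_1])$.

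Now assume (b), so that $A\Lambda=\Lambda$ and $v_i\in\Lambda$. Taking $X_1=v_1$ and $X_1'=0$, we are reduced to proving that $\langle\xi_2,v_1\rangle\in O$. Use the Iwasawa decomposition to write $q=ub$, where $u\in\GL_n(O)$ and $b\in\GL_n(L)$ is upper-triangular. We then have
\[
\xi_i=\eta_i+\zeta_i,\qquad\eta_i\coloneqq\theta_i^R(u)\in\Lambda,\qquad\zeta_i\coloneqq\Ad_u\theta_i^R(b).
\]
Set $\nu_i\coloneqq(1-A)\zeta_i=v_i-(1-A)\eta_i$, and note that $\nu_i\in\Lambda$. After conjugation by $u^{-1}$, the matrices $\phi$ and $\zeta_i$ are upper-triangular and $\nu_i$ is strictly upper-triangular. It follows that $\langle\zeta_2,\nu_1\rangle=0$. Using \eqref{Equation: Adjoint}, we conclude that
\[
\langle\xi_2,v_1\rangle=\langle\eta_2,v_1\rangle+\langle\zeta_2,\nu_1\rangle+\langle\zeta_2,(1-A)\eta_1\rangle=\langle\eta_2,v_1\rangle-\langle\nu_2,A\eta_1\rangle\in O.\qedhere
\]
\end{proof}

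\section{Dimensions of fibres}\label{Section: Dimensions}
This section contains the proof of Main Theorem \ref{Main: Dimension}. Subsection \ref{Subsection: Torsion} computes the length of the torsion in $\Q$. In Subsection \ref{Subsection: Half}, we show that tangent vectors to a reduced fibre account for at most half of it. The proof is completed in Subsection \ref{Subsection: Proof of dimension}.

\subsection{The torsion in the deformation complex}\label{Subsection: Torsion}
Retain the notation of Subsection \ref{Subsection: Complex}. The sheaf $\Z$ is a vector bundle whose rank is the centralizer dimension $d$. Let $\T\subseteq\Q$ be the torsion subsheaf. Given a closed point $x\in C_F$, we may apply Subsection \ref{Subsection: Linking} to the lattice $\Lambda=\E_x$. This equips the stalk $\T_x$ with a perfect linking form $\ell_x$.

\begin{lemma}\label{Lemma: Length}
We have $h^0(\T)=2|\mu|+2\deg\Z$.
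\end{lemma}

\begin{proof}
Since $\Z\subseteq\E\cap A\E$, the trace form defines a morphism $\E+A\E\too\Z^\vee$. The subsheaf $\Z\subseteq\E$ is saturated and $\E$ is self-dual, so this morphism is already surjective on $\E$. By \eqref{Equation: Adjoint}, it descends to a surjection $\Q/\T\too\Z^\vee$. Both sides are vector bundles of rank $d$, and the surjection must be an isomorphism. Hence $\deg\Q=h^0(\T)-\deg\Z$. On the other hand, \eqref{Equation: Degrees} and the exact sequence
\[
0\too\Z\too\E\too\E+A\E\too\Q\too 0
\]
give $\deg\Q=2|\mu|+\deg\Z$.
\end{proof}

\subsection{Tangent vectors to reduced fibres}\label{Subsection: Half}

\begin{proposition}\label{Proposition: Half}
Let $y=(E,\phi)$ be an $F$-valued point of $\M_\mu$ with $\chi(\phi)\in\mathfrak{c}(K)$. Let $W\subseteq H^0(\Q)$ be the image of $\Der_k(F)$ under the composite of $\ks$ with $\HH^1(\D)\too H^0(\Q)$. The following statements hold.
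\begin{itemize}
\item[\textup{(i)}] We have $W\subseteq H^0(\T)$.
\item[\textup{(ii)}] For each closed point $x\in C_F$, the form $\ell_x$ vanishes on the image of $W$ in $\T_x$.
\item[\textup{(iii)}] We have $\dim W\leq\frac{1}{2}h^0(\T)$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a closed point $x\in C_F$ and derivations $\partial_1,\partial_2\in\Der_k(F)$. Let $O$ be the strict henselization of the local ring at $x$, with fraction field $L$. Statements (i) and (ii) may be checked after extending scalars to $O$. Trivialize $E$ over $O$, so that $\phi\in G(L)$. By \eqref{Equation: KS}, the elements to be considered are the classes of $v_i\coloneqq(\partial_i\phi)\phi^{-1}$. We may write
\[
v_i=X_i-AX_i'\quad\text{with}\quad X_i,X_i'\in\g(O).
\]

Let $\phi$ also denote its own image in $\GL_n(L)$. The coefficients of its characteristic polynomial are values of conjugation-invariant functions on $G$, and so lie in $K$. Choose a finite extension $K'$ of $K$ over which this polynomial splits, and let $C'\too C$ be the corresponding finite morphism of smooth curves. Let $O'\supseteq O$ be the strict henselization of the local ring of $C'_F$ at a point above $x$, and write $L'$ for its fraction field. Since $C'_F$ is smooth over $F$, the ring $O'$ is a discrete valuation ring. It satisfies $O'\cap L=O$. Each $\partial_i$ extends to a derivation of $O'$ whose extension to $L'$ annihilates $K'$. None of this requires $K'$ to be separable over $K$.

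The Jordan normal form gives $\phi=qmq^{-1}$, where $q\in\GL_n(L')$ and $m\in\GL_n(K')$ is upper-triangular. In particular, $m$ is constant. If $x$ lies over a closed point of $C$, then $O'$ has a uniformizer in $K'$. If not, then $\phi\in\GL_n(O')$. Proposition \ref{Proposition: Local isotropy} therefore applies over $O'$ in both cases.

It follows first that $v_i\in(1-A)\gl_n(L')$. The decomposition \eqref{Equation: Complement} is $A$-stable, so that $v_i\in(1-A)\g(L')$. Solvability of a linear system is unaffected by field extension. We conclude that $v_i=(1-A)\xi_i$ for some $\xi_i\in\g(L)$, which proves (i).

The value of $\ell_x$ on $([v_2],[v_1])$ is represented by $\langle\xi_2,X_1-X_1'\rangle\in L$. By Proposition \ref{Proposition: Linking}(i), the same expression computes the linking form associated to the lattice $\gl_n(O')$. Proposition \ref{Proposition: Local isotropy} shows it to lie in $O'\cap L=O$. As $\partial_1$ and $\partial_2$ are arbitrary, this proves (ii).

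To prove (iii), let $\mathcal{S}\subseteq\T$ be the subsheaf generated by $W$. Part (ii) and Proposition \ref{Proposition: Linking}(ii) imply that the length of $\mathcal{S}_x$ is at most half that of $\T_x$ for all $x$. Hence $\dim W\leq h^0(\mathcal{S})\leq\frac{1}{2}h^0(\T)$.
\end{proof}

\subsection{Proof of Main Theorem \ref{Main: Dimension}}\label{Subsection: Proof of dimension}
Let us recall the statement.

\begin{theorem*}
Suppose that $a\in\mathfrak{c}(K)$, and let $\Y\subseteq\M_{\leq\lambda}(a)$ be an irreducible, locally closed substack. If the generic point of $\Y$ has singularity type $\mu$ and centralizer dimension $d$, then $\dim\Y\leq|\mu|+(g-1)d$.
\end{theorem*}

\begin{proof}
We may assume that $\Y$ is reduced. After passing to a dense open substack, we may also assume that $\Y\subseteq\M_\mu$. Choose $y$ as in Lemma \ref{Lemma: Dimension}. The sequence \eqref{Equation: Hypercohomology}, Proposition \ref{Proposition: Half}(iii), and Lemma \ref{Lemma: Length} give
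\[
\dim T_y\Y\leq h^1(\Z)+\tfrac{1}{2}h^0(\T)=h^1(\Z)+|\mu|+\deg\Z.
\]
At the same time, the Riemann--Roch theorem states that $h^1(\Z)-h^0(\Z)=(g-1)d-\deg\Z$. It follows that
\[
\dim\Y=\dim T_y\Y-h^0(\Z)\leq|\mu|+(g-1)d.\qedhere
\]
\end{proof}

\section{Flatness and its failure}\label{Section: Flatness}
We now turn to the morphism $\hh$. Its base is described in Subsection \ref{Subsection: Base}. Main Theorem \ref{Main: Flat} is proved in Subsection \ref{Subsection: Proof of flatness}, and Main Theorem \ref{Main: Sharp} in Subsection \ref{Subsection: Minimal}. Throughout this section, the derived group of $G$ is simply-connected.

\subsection{The multiplicative Hitchin base}\label{Subsection: Base}
Write $\det:G\too G_{\ab}$ for the quotient by the derived group, and set $s\coloneqq\dim G_{\ab}$. Choose characters $\varpi_1,\ldots,\varpi_{r-s}$ of $T$ that lift the fundamental weights. Let $\chi_i$ be the character of the irreducible $G$-module $V_i$ with highest weight $\varpi_i$. The morphism
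\[
(\det,\chi_1,\ldots,\chi_{r-s}):\mathfrak{c}\too G_{\ab}\times\mathbb{A}^{r-s}
\]
is then an isomorphism; see \cite[Section 6]{Steinberg} for the semisimple case, whose proof applies equally here.

Let $\Delta$ be the variety of rational maps from $C$ to $G_{\ab}$ with divisor $\sum_x\det(\lambda_x)\cdot x$. If $\Delta$ is empty, then so is $\M_{\leq\lambda}$. We exclude this case, so that $\Delta$ is a $G_{\ab}$-torsor and $\sum_x\lambda_x$ belongs to the coroot lattice. Consider the divisors
\[
D_i\coloneqq-\sum_x\langle w_0\varpi_i,\lambda_x\rangle\cdot x,\qquad i=1,\ldots,r-s.
\]
Their degrees are non-negative and add up to $|\lambda|$. They are all positive if $\lambda$ is non-central in each simple factor of $G$. A loop representing a point of $\Gr_{\leq\lambda_x}$ acts on $V_i$ with a pole of order at most $-\langle w_0\varpi_i,\lambda_x\rangle$, and its determinant has order $\det(\lambda_x)$. These are closed conditions and $\Gr_{\leq\lambda_x}$ is reduced, so they hold in families. We thereby obtain a morphism
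\[
\hh:\M_{\leq\lambda}\too\mathcal{A}_\lambda\coloneqq\Delta\times\bigoplus_{i=1}^{r-s}H^0(C,\OO_C(D_i)),\qquad(E,\phi)\mapsto(\det\phi,\chi_1(\phi),\ldots,\chi_{r-s}(\phi)).
\]
Its fibres over closed points are the stacks $\M_{\leq\lambda}(a)$.

\begin{definition}\label{Definition: Non-special}
We call $\lambda$ \textit{non-special} if $H^1(C,\OO_C(D_i))=0$ for all $i$.
\end{definition}

If $\lambda$ is non-special, then
\begin{equation}\label{Equation: Base}
\dim\mathcal{A}_\lambda=s+|\lambda|+(r-s)(1-g)=|\lambda|+sg-(g-1)r.
\end{equation}

\subsection{Proof of Main Theorem \ref{Main: Flat}}\label{Subsection: Proof of flatness}
We use the fact that the Schubert varieties $\Gr_{\leq\lambda_x}$ are Cohen--Macaulay when $G$ has simply-connected derived group \cite{Faltings03}, \cite[Theorem 0.3]{PR}.

\begin{lemma}\label{Lemma: Equations}
Every point of $\M_{\leq\lambda}$ lies in the image of a smooth morphism $Z\too\M_{\leq\lambda}$ of some relative dimension $e$, where $Z$ is cut out by $j$ equations in a Cohen--Macaulay scheme of pure dimension $2|\lambda|+sg+e+j$.
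\end{lemma}

\begin{proof}
Set $\mathcal{B}\coloneqq\Bun_G$ and $\mathcal{B}_2\coloneqq\mathcal{B}\times_{\Bun_{G_\ab}}\mathcal{B}$. The morphism $\mathcal{B}\too\Bun_{G_{\ab}}$ is smooth, as $\g\too\mathrm{Lie}(G_\ab)$ is surjective. It follows that $\mathcal{B}_2$ is smooth of dimension $2\dim\mathcal{B}-s(g-1)$. The stack $\mathcal{X}\coloneqq\mathcal{H}_{\leq\lambda}\times\Delta$ is Cohen--Macaulay of pure dimension $\dim\mathcal{B}+2|\lambda|+s$. Given a point $(E',E,\phi,\delta)$ of $\mathcal{X}$, the map $\delta^{-1}\det\phi$ extends to an isomorphism $\det E'\too\det E$ over $C$. This defines a morphism $\mathcal{X}\too\mathcal{B}_2$, and
\[
\M_{\leq\lambda}=\mathcal{X}\times_{\mathcal{B}_2}\mathcal{B}.
\]

Choose smooth affine charts $U_2\too\mathcal{B}_2$, $U\too\mathcal{B}\times_{\mathcal{B}_2}U_2$, and $X\too\mathcal{X}\times_{\mathcal{B}_2}U_2$ of constant relative dimensions. The scheme $X\times_{U_2}U$ is a smooth chart of $\M_{\leq\lambda}$. Since $U_2$ is smooth, this chart is locally cut out by $\dim U_2$ equations in the Cohen--Macaulay scheme $X\times U$. The assertion about dimensions follows from the identity
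\[
\dim\mathcal{X}+\dim\mathcal{B}-\dim\mathcal{B}_2=2|\lambda|+sg.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{Main: Flat}]
The centralizer dimension is upper semicontinuous, so $\M^\circ$ is open in $\M_{\leq\lambda}$. Each point of $\M^\circ$ satisfies $(g-1)d\leq(g-1)r$. Main Theorem \ref{Main: Dimension} then shows the fibres of $\hh:\M^\circ\too\mathcal{A}_\lambda$ to have dimension at most $|\lambda|+(g-1)r$. By \eqref{Equation: Base}, we have $\dim\M^\circ\leq 2|\lambda|+sg$.

Over $\M^\circ$, the equations in Lemma \ref{Lemma: Equations} must therefore form a regular sequence \cite[Theorem 17.4]{Matsumura}. We conclude that $\M^\circ$ is Cohen--Macaulay of pure dimension $2|\lambda|+sg$. Every irreducible component of a fibre then has dimension at least
\[
\dim\M^\circ-\dim\mathcal{A}_\lambda=|\lambda|+(g-1)r,
\]
and so has exactly this dimension. A morphism from a Cohen--Macaulay scheme to a regular scheme is flat if its fibres have the expected dimension \cite[Theorem 23.1]{Matsumura}. Applying this on smooth charts completes the proof.
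\end{proof}

\subsection{Minimal unipotent Higgs fields}\label{Subsection: Minimal}
Suppose that $G$ is simple and simply-connected over $\mathbb{C}$, with $r\geq 2$. Let $P\subseteq G$ be the stabilizer of the highest root space $\g_\gamma$. This is the parabolic subgroup whose roots $\alpha$ satisfy $\langle\alpha,\gamma^\vee\rangle\geq 0$. It acts on $\g_\gamma$ through a character, which we also denote by $\gamma$. The kernel $P_0$ of this character is the centralizer of each non-zero vector in $\g_\gamma$. Note that
\[
\dim P_0=\dim P-1\geq\dim B-1>r.
\]
The roots $\alpha\neq\gamma$ with $\langle\alpha,\gamma^\vee\rangle>0$ are permuted by $\alpha\mapsto\gamma-\alpha$. It follows that $P$ acts on the top exterior power of $\mathfrak{p}_0\coloneqq\mathrm{Lie}(P_0)$ through a multiple of $\gamma$. Pairing with $\gamma^\vee$ shows this multiple to be $\langle\rho,\gamma^\vee\rangle\gamma$.

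\begin{proof}[Proof of Main Theorem \ref{Main: Sharp}]
Let $\mathcal{N}$ be the stack of $P$-bundles $E_P$ on $C$ equipped with an isomorphism
\[
E_P\times^P\g_\gamma\cong\OO_C(-D).
\]
As $\deg D$ is even, the line bundle $\OO_C(-D)$ has a square root. Inducing this square root along $\gamma^\vee$ gives a point of $\mathcal{N}$. The deformations of a point of $\mathcal{N}$ are governed by the vector bundle $E_P\times^P\mathfrak{p}_0$, whose degree is $-\langle\rho,\gamma^\vee\rangle\deg D=-|\lambda|$. The Riemann--Roch theorem shows $\mathcal{N}$ to be smooth of pure dimension
\[
|\lambda|+(g-1)\dim P_0.
\]

The canonical rational section of $\OO_C(-D)$ has polar divisor $D$ and no zeros. It gives a rational section $X$ of the adjoint bundle of $E\coloneqq E_P\times^PG$. Set $\phi\coloneqq\exp(X)$. For $j\geq 0$, one has
\[
\begin{pmatrix}1&z^{-j}\\0&1\end{pmatrix}\in\mathrm{SL}_2(\mathbb{C}[[z]])\begin{pmatrix}z^j&0\\0&z^{-j}\end{pmatrix}\mathrm{SL}_2(\mathbb{C}[[z]]).
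\]
Applying this in the root subgroup of $\gamma$, we find that $(E,\phi)$ has singularity type $\gamma^\vee\cdot D=\lambda$. Its centralizer dimension is $d=\dim P_0$, and $\chi(\phi)=\chi(1)$. We thus have a morphism $\mathcal{N}\too\M_{\leq\lambda}(\chi(1))$. It is fully faithful on $\mathbb{C}$-points, as both the reduction $E_P$ and the section $X=\log\phi$ are determined by $(E,\phi)$. Let $\Y$ be the closure of the image of a non-empty, irreducible, finite-type open substack of $\mathcal{N}$. We then have $\dim\Y=|\lambda|+(g-1)d$, proving the first assertion.

Now suppose that $g\geq 2$ and that $\hh$ is flat. Some irreducible component of $\M_{\leq\lambda}$ then has dimension at least $\dim\Y+\dim\mathcal{A}_\lambda$, and this component dominates $\mathcal{A}_\lambda$. Its general fibre has dimension at least
\[
\dim\Y>|\lambda|+(g-1)r.
\]
On the other hand, the divisors $D_i$ are effective, so that $\mathcal{A}_\lambda$ contains all constant maps to $\mathfrak{c}$. A general point of $\mathcal{A}_\lambda$ is therefore generically regular semisimple, and every point of its fibre has centralizer dimension $r$. This contradicts Main Theorem \ref{Main: Dimension}.
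\end{proof}

\section{Isotropic fibres and integrable systems}\label{Section: Symplectic}
We conclude with the symplectic consequences of our results. Subsection \ref{Subsection: Cup} defines the pairing $\omega$, and Subsection \ref{Subsection: Proof of isotropy} proves Main Theorem \ref{Main: Isotropic}. Affine Grassmannian slices are treated in Subsection \ref{Subsection: Slices}.

\subsection{The cup product}\label{Subsection: Cup}
Retain the notation of Subsection \ref{Subsection: Complex}, and consider the subcomplex
\[
\D'\coloneqq\big[\,\E\cap A^{-1}\E\xrightarrow{\;1-A\;}\E\,\big]\subseteq\D.
\]
The differential of $\D/\D'$ is the isomorphism induced by $-A$. It follows that $\HH^1(\D')=\HH^1(\D)$. Define a morphism $\D\otimes\D'\too\OO_{C_F}[-1]$ by
\[
X\otimes v'\mapsto\langle X,v'\rangle\quad\text{and}\quad v\otimes X'\mapsto\langle v,AX'\rangle,
\]
where $X,X'$ have degree $0$ and $v,v'$ have degree $1$. Equation \eqref{Equation: Adjoint} shows this to be a morphism of complexes, and it is a termwise perfect pairing. We obtain the cup product
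\[
\omega:\HH^1(\D)\times\HH^1(\D)\too H^1(C_F,\OO_{C_F}).
\]
If $g=1$, then Serre duality shows that $\omega$ is perfect and that $\dim\HH^2(\D)=\dim\HH^0(\D)$. In light of \eqref{Equation: Degrees}, we then have
\begin{equation}\label{Equation: Elliptic}
\dim\HH^1(\D)=2|\mu|+2h^0(\Z).
\end{equation}

\subsection{Proof of Main Theorem \ref{Main: Isotropic}}\label{Subsection: Proof of isotropy}
Shrink $\Y$ so that it lies in a single stratum $\M_\mu$, and choose $y$ as in Lemma \ref{Lemma: Dimension}. Suppose that $w_1,w_2\in T_y\Y$. By Proposition \ref{Proposition: Half}(i), the class $w_1$ vanishes at the generic point of $C_F$. It is therefore a finite sum of classes coming from the local hypercohomology groups $\HH^1_x(\D)$ at closed points $x\in C_F$.

Write $O$ for the local ring at such a point, and $L$ for its fraction field. We have
\[
\HH^1_x(\D)=\{\xi\in\E_x\otimes_OL:(1-A)\xi\in\E_x+A\E_x\}\big/\E_x\quad\text{and}\quad H^1_x(\OO_{C_F})=L/O.
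\]
Let $\xi$ represent the summand of $w_1$ at $x$. Up to sign, the image of $w_1$ in $\T_x$ is then $[(1-A)\xi]$. The restriction of $w_2\in\HH^1(\D')$ to $\operatorname{Spec}O$ is represented by some $v'\in\E_x$, and $[v']$ is the image of $w_2$ in $\T_x$. Up to sign, the cup product of these two classes in $H^1_x(\OO_{C_F})$ is
\[
\langle\xi,v'\rangle\equiv\ell_x([(1-A)\xi],[v']).
\]
This vanishes by Proposition \ref{Proposition: Half}(ii). Summing over $x$, we obtain $\omega(w_1,w_2)=0$.

Now suppose that $g=1$ and that the hypotheses of Main Theorem \ref{Main: Flat} hold. Every irreducible component of a fibre has dimension $|\lambda|$. If $\Y$ is dense in such a component, then Main Theorem \ref{Main: Dimension} forces $\mu=\lambda$. Lemma \ref{Lemma: Dimension} and \eqref{Equation: Elliptic} give
\[
\dim T_y\Y=|\lambda|+h^0(\Z)=\tfrac{1}{2}\dim\HH^1(\D).
\]
The isotropic subspace $T_y\Y$ is therefore Lagrangian. \qed

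\subsection{Transfer matrices on affine Grassmannian slices}\label{Subsection: Slices}
Let $G$ be semisimple and simply-connected over $\mathbb{C}$. Take $C=\mathbb{P}^1$, and suppose that $\infty\notin S$. Consider the open subvariety $\mathcal{W}_{\leq\lambda}\subseteq\prod_{x\in S}\Gr_{\leq\lambda_x}$ of those modifications of the trivial bundle that are again trivial. Its points are the rational maps $f$ from $\mathbb{P}^1$ to $G$ with singularities bounded by $\lambda$ and $f(\infty)=1$. This variety is Cohen--Macaulay of dimension $2|\lambda|$. The subvarieties $\mathcal{W}_\mu$ of maps of singularity type $\mu$ have dimension $2|\mu|$, and are the symplectic leaves of the Sklyanin bracket \cite{KWWY,EP}.

Given $c\in G$, let $\mathcal{A}_\lambda(c)\subseteq\mathcal{A}_\lambda$ be the affine subspace defined by $a(\infty)=\chi(c)$. It has dimension $|\lambda|$. The \textit{transfer matrices} with twist $c$ constitute the morphism
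\[
\hh_c:\mathcal{W}_{\leq\lambda}\too\mathcal{A}_\lambda(c),\qquad f\mapsto\chi(cf).
\]
For regular semisimple $c$, this is the integrable system of \cite{EP}. Our final result controls all of its fibres, and applies to all regular twists.

\begin{corollary}\label{Corollary: Slices}
If $c\in G$ is regular, then the following statements hold.
\begin{itemize}
\item[\textup{(i)}] Each fibre of $\hh_c$ meets each leaf $\mathcal{W}_\mu$ in dimension at most $\frac{1}{2}\dim\mathcal{W}_\mu$.
\item[\textup{(ii)}] The morphism $\hh_c$ is flat.
\end{itemize}
\end{corollary}

\begin{proof}
Set $\Phi\coloneqq\hh_c^{-1}(a)\cap\mathcal{W}_\mu$. The centralizer $G_c$ has dimension $r$ and acts on $\Phi$ by conjugation. Sending $f$ to the trivial bundle with Higgs field $cf$ defines a morphism
\[
[\Phi/G_c]\too\M_{\leq\lambda}(a)\cap\M_\mu.
\]
It is fully faithful on $\mathbb{C}$-points, since automorphisms of the trivial bundle are constant. Main Theorem \ref{Main: Dimension} with $g=0$ gives $\dim\Phi-r\leq|\mu|-r$, proving (i).

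In particular, the fibres of $\hh_c$ have dimension at most $|\lambda|=\dim\mathcal{W}_{\leq\lambda}-\dim\mathcal{A}_\lambda(c)$. Part (ii) now follows from \cite[Theorem 23.1]{Matsumura}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM}
{\sc Alekseev, A., Malkin, A., and Meinrenken, E.}
Lie group valued moment maps.
{\em J. Differential Geom. 48} (1998), 445--495.

\bibitem{BD}
{\sc Beilinson, A., and Drinfeld, V.}
Quantization of Hitchin's integrable system and Hecke eigensheaves.
Preprint.

\bibitem{Bouthier15}
{\sc Bouthier, A.}
Dimension des fibres de Springer affines pour les groupes.
{\em Transform. Groups 20} (2015), 615--663.

\bibitem{Bouthier17}
{\sc Bouthier, A.}
La fibration de Hitchin--Frenkel--Ng\^o et son complexe d'intersection.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4) 50} (2017), 85--129.

\bibitem{BC}
{\sc Bouthier, A., and Chi, J.}
Correction to ``Dimension des fibres de Springer affines pour les groupes''.
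{\em Transform. Groups 23} (2018), 1217--1222.

\bibitem{Chi}
{\sc Chi, J.}
Geometry of Kottwitz--Viehmann varieties.
{\em J. Inst. Math. Jussieu 21} (2022), 1--65.

\bibitem{EP}
{\sc Elliott, C., and Pestun, V.}
Multiplicative Hitchin systems and supersymmetric gauge theory.
{\em Selecta Math. (N.S.) 25} (2019), Paper No. 64.

\bibitem{Faltings93}
{\sc Faltings, G.}
Stable $G$-bundles and projective connections.
{\em J. Algebraic Geom. 2} (1993), 507--568.

\bibitem{Faltings03}
{\sc Faltings, G.}
Algebraic loop groups and moduli spaces of bundles.
{\em J. Eur. Math. Soc. 5} (2003), 41--68.

\bibitem{FN}
{\sc Frenkel, E., and Ng\^o, B.~C.}
Geometrization of trace formulas.
{\em Bull. Math. Sci. 1} (2011), 129--199.

\bibitem{Ginzburg}
{\sc Ginzburg, V.}
The global nilpotent variety is Lagrangian.
{\em Duke Math. J. 109} (2001), 511--519.

\bibitem{Hitchin}
{\sc Hitchin, N.}
Stable bundles and integrable systems.
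{\em Duke Math. J. 54} (1987), 91--114.

\bibitem{HM}
{\sc Hurtubise, J.~C., and Markman, E.}
Elliptic Sklyanin integrable systems for arbitrary reductive groups.
{\em Adv. Theor. Math. Phys. 6} (2002), 873--978.

\bibitem{KWWY}
{\sc Kamnitzer, J., Webster, B., Weekes, A., and Yacobi, O.}
Yangians and quantizations of slices in the affine Grassmannian.
{\em Algebra Number Theory 8} (2014), 857--893.

\bibitem{Laumon}
{\sc Laumon, G.}
Un analogue global du c\^one nilpotent.
{\em Duke Math. J. 57} (1988), 647--671.

\bibitem{Matsumura}
{\sc Matsumura, H.}
{\em Commutative ring theory}, vol.~8 of {\em Cambridge Studies in Advanced Mathematics}.
Cambridge University Press, Cambridge, 1986.

\bibitem{PR}
{\sc Pappas, G., and Rapoport, M.}
Twisted loop groups and their affine flag varieties.
{\em Adv. Math. 219} (2008), 118--198.

\bibitem{Richardson}
{\sc Richardson, R.~W.}
Conjugacy classes in Lie algebras and algebraic groups.
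{\em Ann. of Math. (2) 86} (1967), 1--15.

\bibitem{SS}
{\sc Springer, T.~A., and Steinberg, R.}
Conjugacy classes.
In {\em Seminar on algebraic groups and related finite groups}, vol.~131 of {\em Lecture Notes in Math.} Springer, Berlin, 1970, pp.~167--266.

\bibitem{Steinberg}
{\sc Steinberg, R.}
Regular elements of semisimple algebraic groups.
{\em Inst. Hautes \'Etudes Sci. Publ. Math. 25} (1965), 49--80.

\bibitem{Wang}
{\sc Wang, X.~G.}
Multiplicative Hitchin fibrations and the fundamental lemma.
arXiv:2402.19331.

\bibitem{Yuan}
{\sc Yuan, Y.}
Sheaves on non-reduced curves in a projective surface.
{\em Sci. China Math. 66} (2023), 237--250.

\end{thebibliography}

\end{document}
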